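# A mass–width criterion for the strange hidden-charm pentaquarks $P_{\psi s}^\Lambda(4338)$ and $P_{\psi s}^\Lambda(4459)$, and their third partner, for arbitrary flavor-octet dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $P_{\psi s}^\Lambda(4338)$ and $P_{\psi s}^\Lambda(4459)$ are studied as $\bar D\Xi_c$ and $\bar D^*\Xi_c$ molecules with separable coupled-channels interactions. Flavor and heavy-quark spin symmetry are imposed only on the flavor singlet. All octet couplings, including those to charmonium channels, sextet baryons and compact states, are left free. We derive a necessary and sufficient condition for two complex poles to be spin partners in this class. The LHCb central values satisfy it and would violate it if both widths were halved. For pure molecules at zero range, they confine the singlet binding momentum to $123$–$162$ MeV and tie the two $\bar D_s^{(*)}\Lambda_c$ branching fractions to each other. In that window we prove that both the $J^P=\frac12^-$ and $\frac32^-$ $\bar D^*\Xi_c$ amplitudes pass through $90^\circ$ below threshold. When the sextet channels decouple and no bare state is added, each amplitude has exactly one pole on the adjacent sheets, for all values of the remaining couplings.

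## I. Introduction

After the $J/\psi p$ pentaquarks [1], LHCb reported two structures in the $J/\psi\Lambda$ spectrum [2,3], with

$$
\begin{aligned}
P_{\psi s}^\Lambda(4459):&\quad M=4458.8\pm2.9^{+4.7}_{-1.1}\ {\rm MeV},\quad \Gamma=17.3\pm6.5^{+8.0}_{-5.7}\ {\rm MeV},\\
P_{\psi s}^\Lambda(4338):&\quad M=4338.2\pm0.7\pm0.4\ {\rm MeV},\quad \Gamma=7.0\pm1.2\pm1.3\ {\rm MeV}.
\end{aligned}\tag{1}
$$

Belle later found evidence for the heavier one, with $M=4471.7\pm4.8\pm0.6$ MeV and $\Gamma=21.9\pm13.1\pm2.7$ MeV [4].

Ortega, Entem and Fernández [5] obtained both as $\frac12^-$ states in a constituent quark model, at 4341.0 and 4465.1 MeV, with widths of 14.0 and 24.1 MeV. In their calculation the channels containing $\Xi_c'$ or $\Xi_c^*$ do not couple to those containing $\Xi_c$ or $\Lambda_c$, and no $\frac32^-$ state appears near 4460 MeV.

Heavy-quark spin symmetry suggests instead three equally bound states: one $\bar D\Xi_c$ and two $\bar D^*\Xi_c$ [6]. The data do not follow this pattern, since the lighter state sits at its threshold and the heavier one is 19 MeV below its own. In the contact theory of Ref. [7], a fit to the 4338 puts its partner at 4479.4 MeV, while a fit to the 4459 puts its partner at 4316.7 MeV. A recent flavor-mixing scheme also gives degenerate $\bar D^*\Xi_c$ states [8], and a first-order Born–Oppenheimer treatment gives equal binding for all three [9]. Sextet baryons can lift the degeneracy, by an amount that depends on the model [10,11].

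In this work we determine which pairs of masses and widths are allowed when the symmetry-breaking dynamics is not specified. The sextet and charmonium channels act only on the flavor octet, so the singlet supplies one equation common to the three states. Combined with flux conservation, this equation eliminates every other coupling.

The singlet–octet decomposition is known [6–8]. So is the fact that unitarity confines complex scattering lengths to circles in related two-channel problems [12]; see also Ref. [13]. To our knowledge, the joint criterion (Theorem 1) and the existence result for the third state (Theorem 2) are new.

Section II defines the class of interactions and derives the basic identities. Section III contains the results and their limitations, and Sec. IV is a summary.

## II. The model

We consider the ten isoscalar $S$-wave channels $\eta_c\Lambda$, $J/\psi\Lambda$, $\bar D_s^{(*)}\Lambda_c$, $\bar D^{(*)}\Xi_c$, $\bar D^{(*)}\Xi_c'$ and $\bar D^{(*)}\Xi_c^*$. Any finite number of further octet channels or bare states may be added. For each $J$,

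$$
H=H_0-\sum_{ij}|g_i\rangle\,\gamma_{ij}\,\langle g_j| ,
$$

where $H_0$ is diagonal in the channels and $\gamma$ is real and symmetric. This is the form of leading-order contact theories with any separable regulator. The Lippmann–Schwinger equation gives

$$
f_{ij}(z)\equiv\langle g_i|(H-z)^{-1}|g_j\rangle=\big[(\ell(z)-\gamma)^{-1}\big]_{ij},\qquad
\frac1{\ell_i(z)}=\langle g_i|(H_0-z)^{-1}|g_i\rangle ,\tag{2}
$$

with $\ell$ diagonal. A bare state has $\ell_i=m_0-z$.

For the form factor $\beta^2/(\beta^2+p^2)$ [14], the loop is proportional to $(\beta+\kappa_i)^{-2}$. After rescaling the channel and moving a real constant into $\gamma$,

$$
\ell_i=\kappa_i+\frac{\kappa_i^2}{2\beta},\qquad \kappa_i=-ik_i,\qquad k_i^2=2\mu_i(z-E_i).\tag{3}
$$

The zero-range limit is $\beta\to\infty$. There $f$ is the scattering amplitude and $\gamma$ is the matrix of inverse scattering lengths.

### The singlet equation

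The antitriplet baryons occur in three *pairs* of channels, each denoted $(\Xi,\Lambda)$:

- $(\bar D\Xi_c,\bar D_s\Lambda_c)$ with $J=\frac12$;
- $(\bar D^*\Xi_c,\bar D_s^*\Lambda_c)$ with $J=\frac12$;
- $(\bar D^*\Xi_c,\bar D_s^*\Lambda_c)$ with $J=\frac32$.

The thresholds $(E_\Xi,E_\Lambda)$ are $(4336.6,\,4254.8)$ MeV for the first pair and $(4477.9,\,4398.7)$ MeV for the other two. Within a pair we use one form factor and one reduced mass, $\mu=1063$ and $1108$ MeV respectively. The physical reduced masses within a pair differ by less than 1%. The flavor states are

$$
|1\rangle=\sqrt{\tfrac23}\,|\Xi\rangle+\sqrt{\tfrac13}\,|\Lambda\rangle,\qquad
|8\rangle=\sqrt{\tfrac13}\,|\Xi\rangle-\sqrt{\tfrac23}\,|\Lambda\rangle .
$$

The $\Lambda$ baryon belongs to an octet, and $\mathbf 3\otimes\mathbf 6=\mathbf 8\oplus\mathbf{10}$. An $SU(3)$-invariant interaction therefore connects $|1\rangle$ to none of the charmonium or sextet channels. In the singlet the diquark has spin zero, so the light spin is necessarily $\frac12$. Heavy-quark spin symmetry then allows a single coupling. This motivates our only symmetry assumption:

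**(S)** *The vector $|1\rangle$ of each pair is an eigenvector of $\gamma$, with the same eigenvalue $\gamma_1$ for the three pairs.*

All other entries of $\gamma$ are arbitrary and may violate spin symmetry maximally. All thresholds keep their physical values.

At a pole there is a nonzero vector $a$ with $(\ell-\gamma)a=0$. Projecting on $|1\rangle$, and taking the imaginary part of $a^\dagger(\ell-\gamma)a=0$, we obtain

$$
\sqrt2\,(\ell_\Xi-\gamma_1)\,a_\Xi+(\ell_\Lambda-\gamma_1)\,a_\Lambda=0,\tag{4}
$$

$$
\sum_i|a_i|^2\,{\rm Im}\,\ell_i=0 .\tag{5}
$$

### Probabilities and branching fractions

Let the pole be at $z=M-i\Gamma/2$ with $\Gamma>0$. We call a channel closed if $z$ lies on its physical sheet. Its wave function is then $\ell_ia_i(H_0-z)^{-1}|g_i\rangle$, and the resolvent identity gives the squared norm

$$
N_i=\frac2\Gamma\,|a_i|^2\,{\rm Im}\,\ell_i .
$$

For an open channel we require ${\rm Im}\,\ell_i<0$, which holds for Eq. (3) when ${\rm Re}\,k_i>0$ and ${\rm Im}\,k_i>-\beta$. Its outgoing flux is $w_i=-|a_i|^2\,{\rm Im}\,\ell_i$. Equation (5) states that $\frac\Gamma2\sum N_i=\sum w_i$. We define

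$$
X=\frac{N_\Xi}{\sum_{\rm closed}N_i},\qquad b=\frac{w_\Lambda}{\sum_{\rm open}w_i}.\tag{6}
$$

Thus $X$ is the $\bar D^{(*)}\Xi_c$ share of the normalizable part of the state, and $b$ is the $\bar D_s^{(*)}\Lambda_c$ branching fraction. Both lie in $[0,1]$.

We write $\ell_\Xi=x+iy$ and $\ell_\Lambda=u-iv$. A *molecular pole* of a pair is a pole with $\Xi$ closed, $\Lambda$ open, $X\ge\frac14$ and $2y<v$, lying below the $\bar D^*\Xi_c'$ threshold. At zero range $x+iy=\kappa\equiv\kappa_\Xi$ and $v+iu=q\equiv k_\Lambda$.

## III. Results

### A. The two observed $P_{\psi s}^\Lambda$ states

To each molecular pole we attach the interval $I=[c-h,\,c+h]$, where

$$
\epsilon=\frac{y}{2Xv}<1,\qquad c=\frac{x-\epsilon u}{1-\epsilon},\qquad
h^2=\frac{\epsilon\,(x-u)^2}{(1-\epsilon)^2}+\frac{\epsilon v^2-y^2}{1-\epsilon}.\tag{7}
$$

The interval is empty if $h^2<0$. For a given regulator it depends only on $M$, $\Gamma$ and $X$.

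**Theorem 1.** *Prescribe the positions and the values of $X$ of molecular poles, at most one for each pair. An interaction satisfying (S) that produces them exists if and only if their intervals have a common point. For two poles with nonempty intervals, the condition is*

$$
|c-c'|\le h+h' .\tag{8}
$$

*The possible values of $\gamma_1$ are exactly the common points, and for each pole*

$$
b=\frac{2Xv}{y}\,\frac{|\ell_\Xi-\gamma_1|^2}{|\ell_\Lambda-\gamma_1|^2}.\tag{9}
$$

*Proof.* By Eqs. (5) and (6), the total flux is $y|a_\Xi|^2/X$. Hence $b=Xv|a_\Lambda|^2/(y|a_\Xi|^2)$, and Eq. (4) gives Eq. (9). The condition $b\le1$ reads

$$
(\gamma_1-x)^2+y^2\le\epsilon\big[(\gamma_1-u)^2+v^2\big].
$$

Completing the square turns it into $(\gamma_1-c)^2\le h^2$. Since $\gamma_1$ is common to the pairs, the intervals must intersect.

Conversely, take $\gamma_1$ in the intersection and consider one pole. Put $a_\Xi=1$ and fix $a_\Lambda$ by Eq. (4). The octet component is

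$$
a_8=\frac{\ell_\Lambda+2\ell_\Xi-3\gamma_1}{\sqrt3\,(\ell_\Lambda-\gamma_1)},
$$

which is nonzero because $v>2y$.

Couple one open channel $o$ and one closed channel $d$ to $|8\rangle$ alone, with real strengths $\lambda_o$ and $\lambda_d$ and no diagonal terms. Their rows of $(\ell-\gamma)a=0$ give $a_o=\lambda_oa_8/\ell_o$ and $a_d=\lambda_da_8/\ell_d$. Choose the strengths so that

$$
|a_d|^2\,{\rm Im}\,\ell_d=y\Big(\frac1X-1\Big),\qquad w_o=\frac yX-v|a_\Lambda|^2 .
$$

Both right-hand sides are nonnegative, the second because $\gamma_1\in I$. Equation (5) now holds, and the state has the prescribed $X$.

The octet row remains. We solve it for $\gamma_{88}$, which could a priori be complex. The imaginary part of $a^\dagger(\ell-\gamma)a=0$, together with Eq. (5), gives $|a_8|^2\,{\rm Im}\,\gamma_{88}=0$. So $\gamma_{88}$ is real.

Finally, take $(o,d)=(\eta_c\Lambda,\bar D^*\Xi_c')$ for the pseudoscalar pair and $(J/\psi\Lambda,\bar D^*\Xi_c^*)$ for the vector pairs. These choices give separate blocks of $\gamma$, so all the poles occur together. ∎

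Equation (8) is therefore optimal under (S). Its meaning is clearest for two narrow states at zero range, with equal $\mu$, binding energies $B$ and $B'$, and $\Delta=E_\Xi-E_\Lambda$. To leading order in the widths it becomes

$$
\big|\sqrt B-\sqrt{B'}\big|\le\left[\frac{\Gamma\Delta}{8X\sqrt{B(\Delta-B)}}\right]^{1/2}+\left[\frac{\Gamma'\Delta'}{8X'\sqrt{B'(\Delta'-B')}}\right]^{1/2}.
$$

Spin partners can differ in binding only if they are correspondingly wide, however strong the octet forces are.

Table I evaluates the exact expressions (7). We treat the quoted Breit–Wigner parameters as pole positions. This is doubtful for a state at threshold, so we also list the default pole of the coupled-channels fit of Ref. [15].

| Input | $M$ | $\Gamma$ | $\kappa$ | $q$ | $I$ for $X=1$ | $I$ for $X=0.8$ |
|---|---|---|---|---|---|---|
| LHCb [3] | 4338.2 | 7.0 | $48.9+76.1i$ | $421.2-8.8i$ | $[-53,162]$ | $[-72,185]$ |
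| Pole fit [15] | 4338.2 | 3.8 | $30.7+65.9i$ | $421.1-4.8i$ | $[-69,136]$ | $[-86,155]$ |
| LHCb [2] | 4458.8 | 17.3 | $210.7+45.5i$ | $365.9-26.2i$ | $[123,330]$ | $[112,350]$ |
| Lower peak of the two-peak fit [2] | 4454.9 | 7.5 | $226.5+18.3i$ | $353.1-11.8i$ | $[166,300]$ | $[158,311]$ |
| Belle [4] | 4471.7 | 21.9 | $144.3+84.1i$ | $403.3-30.1i$ | $[42,287]$ | $[24,317]$ |

**Table I.** Zero-range intervals for $\gamma_1$ at the central values. All entries are in MeV.

The two states in Eq. (1) are compatible, whichever spin the heavier one has. For $X=X'=1$ they require

$$
123\ {\rm MeV}\le\gamma_1\le162\ {\rm MeV}.\tag{10}
$$

The test is restrictive. If both widths are halved, the lower interval ends at 133 MeV and the upper one starts at 140 MeV, so no interaction in the class produces two such pure molecules. The lower peak of the two-peak fit lies on the boundary, well within its errors.

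The window depends little on the range. For $\beta=500$ MeV, define the singlet binding momentum $\kappa_1$ by $\gamma_1=\kappa_1+\kappa_1^2/2\beta$. Equation (7) then gives $117\le\kappa_1\le175$ MeV.

Equation (9) makes both branching fractions functions of the one number $\gamma_1$, so measuring either predicts the other (Table II). In Ref. [7], saturation of the widths by these channels was an assumption.

| $\gamma_1$ [MeV] | 123 | 141 | 162 |
|---|---|---|---|
| $P_{\psi s}^\Lambda(4338)\to\bar D_s\Lambda_c$ | 0.64 | 0.79 | 1 |
| $P_{\psi s}^\Lambda(4459)\to\bar D_s^*\Lambda_c$ | 1 | 0.69 | 0.42 |

**Table II.** Correlated branching fractions for the LHCb central values, at zero range and with $X=X'=1$.

The sign of $\gamma_1$ is more robust than Eq. (10). For the heavier state, $u<0<x$ and $|q|>|\kappa|$. If $\gamma_1\le0$, then

$$
\frac{|\ell_\Lambda-\gamma_1|^2}{|\ell_\Xi-\gamma_1|^2}\le\frac{\gamma_1^2+|q|^2}{\gamma_1^2+|\kappa|^2}\le\frac{|q|^2}{|\kappa|^2},
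$$

and Eq. (9) forces $X\le y|q|^2/(2v|\kappa|^2)$. This limit is 0.18 for the LHCb pole and 0.61 for the Belle pole. Any larger molecular share implies $\gamma_1>0$.

When the two thresholds of a pair are made equal at fixed $\gamma_1$, the singlet decouples and has a bound state at $\kappa=\gamma_1$. It cannot decay into any of the ten channels, and Eq. (10) gives it a binding energy of 7–12 MeV. A flavor-singlet $udsc\bar c$ state was considered as a compact configuration in Ref. [16]. The molecular one could be sought on the lattice at the $SU(3)$ point, provided $\gamma_1$ varies slowly with the quark masses.

### B. The third $P_{\psi s}^\Lambda$ state

Theorem 1 constrains poles that are known to exist. We now show that the singlet also forces their existence, working at zero range.

Let $r$ label all channels other than $\Xi$. Eliminating them gives

$$
f_{\Xi\Xi}=\frac1{\kappa-\tilde\gamma},\qquad
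\tilde\gamma=\gamma_{\Xi\Xi}+\gamma_{\Xi r}(\ell_r-\gamma_{rr})^{-1}\gamma_{r\Xi}.
$$

**Lemma.** *If ${\rm Re}\,q>0$ and ${\rm Im}\,\ell_i\le0$ for all $i\ne\Xi$, then*

$$
|\tilde\gamma-\gamma_1-i\rho|\le\rho,\qquad \rho=\frac{|\gamma_1+iq|^2}{4\,{\rm Re}\,q}.\tag{11}
$$

*Proof.* Put $a_\Xi=1$ and $a_r=(\ell_r-\gamma_{rr})^{-1}\gamma_{r\Xi}$. This vector is annihilated by $\ell-\gamma$ once $\ell_\Xi$ is replaced by $\tilde\gamma$. With that replacement, Eqs. (5) and (4) give

$$
{\rm Im}\,\tilde\gamma\ge{\rm Re}\,q\;|a_\Lambda|^2=\frac{|\tilde\gamma-\gamma_1|^2}{2\rho},
$$

which is Eq. (11).

On the real axis, $\ell_r-\gamma_{rr}$ may be singular at isolated energies. There $\tilde\gamma$ is meromorphic in the energy, or in the local momentum at a threshold. Being bounded nearby, it extends continuously, and Eq. (11) persists. ∎

For the vector pairs let $q_0=\sqrt{2\mu\Delta}=419$ MeV, so that $\kappa^2+q^2=q_0^2$. Let $\mathcal D$ be the $\kappa$ plane cut along the real half-lines $|\kappa|\ge q_0$, with ${\rm Re}\,q>0$. It comprises both $\bar D^*\Xi_c$ sheets reached from the real axis above $E_\Lambda$.

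**Theorem 2.** *Assume (S) and*

$$
\frac{q_0}{\sqrt{12}}\le\gamma_1<(\sqrt2-1)\,q_0,\tag{12}
$$

*that is, $\gamma_1$ between about 121 and 173 MeV. For each of $J=\frac12$ and $J=\frac32$, the following holds for the $\bar D^*\Xi_c$ amplitude.*

*(a) For any other channels and couplings, ${\rm Re}(1/f_{\Xi\Xi})$ vanishes at a real energy below threshold by less than $4\Delta/9\simeq35$ MeV.*

*(b) Suppose that no bare state is present and that all other channels coupled to the pair have thresholds at or below $E_\Lambda$. Then, for all couplings, $f_{\Xi\Xi}$ has exactly one pole in $\mathcal D$. It satisfies ${\rm Re}\,\kappa>0$ and ${\rm Im}\,\kappa\ge0$.*

*Proof.* (a) For real $0\le\kappa<q_0$ the Lemma applies. The function $\tilde\gamma$ is continuous, and $|{\rm Re}\,\tilde\gamma-\gamma_1|\le\rho$.

At $\kappa=0$ we have $\rho=(\gamma_1^2+q_0^2)/4q_0$. This is less than $\gamma_1$, because $2-\sqrt3<\gamma_1/q_0<2+\sqrt3$. Hence $\kappa-{\rm Re}\,\tilde\gamma<0$.

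At $\kappa=2q_0/3$ we have $q=\sqrt5\,q_0/3$, and Eq. (12) gives $\gamma_1+\rho<0.66\,q_0$. Hence $\kappa-{\rm Re}\,\tilde\gamma>0$. A zero lies in between.

(b) On $\mathcal D$, every channel other than $\Xi$ has ${\rm Im}\,\ell_i=-{\rm Re}\,k_i<0$. Therefore $\ell_r-\gamma_{rr}$ is invertible, and $\tilde\gamma$ is holomorphic and obeys Eq. (11). Define

$$
F_t(\kappa)=\kappa-\gamma_1-t\,(\tilde\gamma-\gamma_1),\qquad 0\le t\le1 .
$$

The disc (11) is convex and contains $\gamma_1$. Every zero of $F_t$ thus lies in it:

$$
2\,{\rm Re}\,q\;|\kappa-\gamma_1|^2\le{\rm Im}\,\kappa\;|\gamma_1+iq|^2 .\tag{13}
$$

In particular ${\rm Im}\,\kappa\ge0$.

We first show that the zeros cannot leave $\mathcal D$. Write $\kappa=q_0\cos\theta$ and $q=q_0\sin\theta$, with $0<{\rm Re}\,\theta<\pi$. Then

$$
\frac{|{\rm Im}\,\kappa|}{{\rm Re}\,q}=|\tanh{\rm Im}\,\theta|<1 .
$$

Equation (13) therefore implies $\sqrt2\,|\kappa-\gamma_1|\le\gamma_1+|q|$, and so

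$$
\sqrt2\,|\kappa|-|q_0^2-\kappa^2|^{1/2}\le(1+\sqrt2)\,\gamma_1 .\tag{14}
$$

The set (14) is closed. It is bounded, since the left side is at least $(\sqrt2-1)|\kappa|-q_0$. On the cuts, put $p=(\kappa^2-q_0^2)^{1/2}$. The identity

$$
(\sqrt2\,|\kappa|-p)^2-q_0^2=(|\kappa|-\sqrt2\,p)^2
$$

shows that the left side of Eq. (14) is at least $q_0$ there. The right side is less than $q_0$ by Eq. (12).

All zeros thus remain in a fixed compact subset of $\mathcal D$. By the argument principle their number does not depend on $t$. It equals one at $t=0$, where the zero is $\kappa=\gamma_1$. This zero moves continuously with $t$, and at $t=1$ it is the pole.

It remains to show that the zero never reaches the imaginary axis. There $\kappa=i\tau q$, with $q=q_0/\sqrt{1-\tau^2}$ and $0\le\tau<1$. Equation (13) would then give

$$
\frac{\gamma_1^2}{q_0^2}\le\frac{\tau(1-2\tau)}{(2-\tau)(1-\tau^2)}<\frac1{12}.
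$$

The last inequality is equivalent to $2-13\tau+22\tau^2+\tau^3>0$, which holds because $13^2<4\cdot2\cdot22$. This contradicts Eq. (12), so ${\rm Re}\,\kappa>0$. ∎

The window (10) lies inside the range (12). At the LHCb central values, two pure molecules therefore imply a $\bar D^*\Xi_c$ structure in *both* spins. Its position is constrained by Eq. (11), and in case (b) by Eq. (13). The unobserved partner need not be degenerate with the observed one, and it may be considerably wider.

The channel content of part (b) is that of Ref. [5]. Under (S) and Eq. (12), no coupling to $\eta_c\Lambda$, $J/\psi\Lambda$ or the pseudoscalar pair can remove the $\frac32^-$ pole. The quark-model kernel of Ref. [5] is neither separable nor $SU(3)$ symmetric, so this does not demonstrate an error there. It shows that the absence of that pole must come from a departure from these hypotheses.

### C. The octet and the $P_{\psi s}^\Sigma$ and $P_{\psi ss}^N$ sectors

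Eliminating all channels outside a pair leaves the matrix $\gamma_1|1\rangle\langle1|+\gamma_8(z)|8\rangle\langle8|$. On the pair, $\ell=\ell_\Lambda+(\ell_\Xi-\ell_\Lambda)|\Xi\rangle\langle\Xi|$, so the pole condition is

$$
\frac3{\ell_\Xi-\ell_\Lambda}=\frac2{\gamma_1-\ell_\Lambda}+\frac1{\gamma_8-\ell_\Lambda}.\tag{15}
$$

Across the window (10), the 4338 pole gives ${\rm Re}\,\gamma_8\simeq-225$ MeV, with a variation of about 5 MeV. The 4459 pole gives ${\rm Re}\,\gamma_8$ between about 395 and 550 MeV.

The LHCb central values thus need a very large spin dependence in the octet. This accounts for the disagreement between the separate fits of Ref. [7], each of which used one octet coupling for all spins. Theorem 1 shows that the two poles are possible together. It does not show that a given microscopic model supplies so large an effect.

A further consequence is only an estimate, because it assumes that the pseudoscalar value of $\gamma_8$ carries over to the other members of the octet. A negative ${\rm Re}\,\gamma_8$ then gives virtual states, rather than bound states, in $\bar D\Xi_c$ with $I=1$ and in $\bar D_s\Xi_c$. This agrees with the absence of the former in Ref. [5] and disfavors the shallow $\bar D_s\Xi_c$ level predicted there at 4436.8 MeV.

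### D. Violations of the singlet symmetry

The effect of some corrections to (S) can be included exactly.

If the singlet couplings of two pairs differ by at most $\eta$, Eq. (8) becomes $|c-c'|\le h+h'+\eta$. The 4% difference between the reduced masses corresponds to $\eta\simeq0.04\,(\beta/2+\gamma_1)$, about 17 MeV for $\beta=500$ MeV.

Suppose instead that flavor breaking changes Eq. (4) into

$$
s\,(\ell_\Xi-\gamma_1)\,a_\Xi+(\ell_\Lambda-\gamma_1-\delta)\,a_\Lambda=0,
$$

with real $s$ and $\delta$. The necessity argument is unchanged, with $\epsilon=y/(s^2Xv)$ and $u\to u-\delta$. For $s^2=2$, the shifts $\delta=\pm50$ MeV move the ends of the window (10) by less than 10 MeV. The dependence on $s$ is stronger: for $s^2=3$ and $\delta=0$, the two central intervals no longer meet.

The present errors on the 4459, the 2 MeV isospin splitting of the $\bar D\Xi_c$ threshold, and the unknown values of $X$ also affect the numbers. In particular, Eq. (12) holds for the LHCb central values with $X=X'=1$, but not throughout the experimental errors, and the Belle values alone do not imply it.

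## IV. Summary

We have treated the $\bar D^{(*)}\Xi_c$ pentaquarks in a class of separable coupled-channels models in which only the flavor singlet is assumed symmetric. Within this class, Eq. (8) is the exact condition for two masses and two widths to belong to spin partners. It holds to all orders in the couplings to charmonium, sextet-baryon and compact states.

The $P_{\psi s}^\Lambda(4338)$ and $P_{\psi s}^\Lambda(4459)$ satisfy the condition with a small margin. As pure molecules, their central values determine the singlet coupling to about 15% and reduce their two $\bar D_s^{(*)}\Lambda_c$ branching fractions to one parameter. They also imply a $\bar D^*\Xi_c$ structure in both the $\frac12^-$ and $\frac32^-$ channels, which is a pole in each spin when the sextet channels decouple. A more precise width of the 4459, or a measurement of either branching fraction, would test these conclusions.
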